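# Irremovable gauge phases and complex numbers in canonical quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosales argued, in a homogeneous model, that a gauge phase can leave a complex remnant in the Wheeler–DeWitt equation and so exclude real wave functions. He left open what happens in superspace. We show that his remnant occurs only for non-Hermitian orderings. We then determine, for every closed orientable three-manifold, whether phases on the full frame-fixed superspace, possibly matrix valued, can make the theory complex without changing the local constraints. There are infinitely many intrinsically complex sectors unless space is $RP^3\#RP^3$ or is Seifert fibred over a sphere with at most three exceptional fibres, of multiplicities $n_i\ge1$ with $1/n_1+1/n_2+1/n_3\ge1$. For these exceptions there are none. In the complex sectors we construct, a wave functional and its conjugate have exactly zero interference. An exact WKB example is given on the three-torus.

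### *Introduction.*

Canonical quantization of general relativity leads to the Wheeler–DeWitt (WDW) equation [1]

$$H\Psi=0 . \tag{1}$$

It contains no time, and its coefficients are real. The Schrödinger equation for matter is recovered by a Born–Oppenheimer expansion about one complex wave $e^{iS}\psi$ [2]. As Barbour stressed [3], equation (1) gives no reason to prefer this wave to the real superposition $e^{iS}\psi+e^{-iS}\bar\psi$.

Rosales [4] proposed that gauge phases supply the reason. He added a total derivative to the Lagrangian of a closed Friedmann model and found that, for some factor orderings, an imaginary potential survives the removal of the phase. His aim was a superselection rule against real superpositions, and he noted that an analysis in superspace was still needed.

In this report we first show that such a remnant always destroys the Hermiticity of the constraint. We then turn to phases that can be removed locally but not globally, which leave the local constraints untouched. Our main result is the complete list of spatial topologies for which these phases can make the theory complex.

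Two other lines of work bear on the problem. Decoherence suppresses the interference between the two waves, approximately and for suitable states [5]. Closest to our approach, Kiefer [6] observed that a complex one-dimensional $\theta$-sector [7] would give an exact superselection rule. He asked which manifolds have a $\theta$-structure and how it relates to a single WKB component. His own model had only real sectors. The relevant groups are known for many prime manifolds [8,9]. Sectors, including some with complex phases, have been studied for particular connected sums [10,11] and in $2+1$ dimensions [12]. To our knowledge, the existence of complex sectors has not been decided for general topology.

### *Gauge phases in the homogeneous model.*

Consider a minisuperspace of any dimension, with inverse metric $\mathcal G^{AB}$, positive density $\mu$ and real potential $U$. Put $\Box=\mu^{-1}\partial_A\,\mu\,\mathcal G^{AB}\partial_B$. A total derivative in the Lagrangian shifts $p_A$ to $p_A+\partial_A\alpha$. With $X^A=\mathcal G^{AB}\partial_B\alpha$, the constraint becomes

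$$H=-\Box-2i\,(X^A\partial_A+f)+X^A\partial_A\alpha+U ,$$

where the real function $f$ records the ordering of the linear term. Direct differentiation gives

$$e^{i\alpha}He^{-i\alpha}=-\Box+U+i\gamma,\qquad \gamma=\mu^{-1}\partial_A(\mu X^A)-2f . \tag{2}$$

For a real test function $u$ and any positive density $\mu'$, the expectation value of $H$ in $e^{-i\alpha}u$ has imaginary part $\int\mu'\gamma u^2$. Hence $H$ is Hermitian for some density if and only if $\gamma\equiv0$, in which case $\mu'=\mu$ will do. Likewise, the Klein–Gordon current of a solution has divergence $\gamma|\Psi|^2$.

In Eq. (9) of [4], with scale factor $a$, Hubble constant $H_0$ and Planck length $\sigma$, one has $\mu=a^p$, $X=-H_0a^2/\sigma^2$ and $f=-qH_0a/\sigma^2$. Thus

$$\gamma=-(p+2-2q)H_0a/\sigma^2 .$$

This corrects the coefficient $p+2-q$ printed there. The remnant vanishes exactly at the Hermitian ordering $q=1+p/2$, so we look for a global obstruction instead.

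### *Gauge phases in superspace.*

Let $M$ be a closed, connected, oriented three-manifold with fundamental group $\pi$. Let $D_F$ be the group of diffeomorphisms that fix a point $x_0$ and a frame there. As in [6–9], the configuration space is $Q=\mathrm{Riem}(M)/D_F$, and

$$G=\pi_1(Q)=\pi_0(D_F).$$

This describes a closed universe carrying one reference frame, or a space with one asymptotically flat end. Real scalar fields can be added without changing $G$. Universes without a marked frame are discussed later.

A term in the Lagrangian need only be a total derivative locally in order to leave the classical equations unchanged. Such a term is a flat connection on $Q$, and it may be matrix valued if the wave functional has several components. Removing it locally leaves the usual constraints on the universal cover $\tilde Q$, together with the condition

$$\Psi(gy)=\rho(g)\Psi(y),\qquad g\in G,\ y\in\tilde Q . \tag{3}$$

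A *sector* is an irreducible unitary representation $\rho:G\to U(d)$, up to equivalence. Sectors are of three kinds [13]:

- *real*, if $\rho$ is real in some basis;
- *quaternionic*, if $\rho\simeq\bar\rho$ but $\rho$ is not real;
- *complex*, if $\rho\not\simeq\bar\rho$, that is, if its character $\chi$ is not real.

The connection can be brought globally to real form only in the first case. The next statement extends Kiefer's argument [6] to $d>1$.

**Proposition.** *(i) If $\rho$ is not real, no nonzero $\Psi$ obeying (3) has a real density matrix $\Psi(y)^\dagger\Psi(y')$.*

*(ii) Let $\rho$ be complex, with finite image $F$. Let $\psi$ be a component of such a $\Psi$, and put $\Phi=\psi+\bar\psi$. Every $G$-invariant sesquilinear form $b$ satisfies*

$$b(\Phi,\Phi)=b(\psi,\psi)+b(\bar\psi,\bar\psi). \tag{4}$$

*Moreover, with $(U_g\Phi)(y)=\Phi(gy)$, the real operator*

$$J=\frac{2d}{|F|}\sum_{g\in F}\mathrm{Im}\,\chi(g)\,U_g \tag{5}$$

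*satisfies $J^2\Phi=-\Phi$ and $\psi=\frac12(\Phi-iJ\Phi)$.*

*Proof.* (i) The real span $E$ of the values of $\Psi$ is $G$-invariant, so $E+iE=\mathbb C^d$ by irreducibility. If the density matrix is real, the inner product is real on $E$. An orthonormal basis of $E$ is then a basis of $\mathbb C^d$ in which $\rho$ is real.

(ii) Put $\Pi=(d/|F|)\sum_g\bar\chi(g)U_g$. Since $\rho\not\simeq\bar\rho$, orthogonality of characters gives $\Pi\psi=\psi$ and $\Pi\bar\psi=0$. Since $\chi(g^{-1})=\bar\chi(g)$, the operator $\Pi$ is symmetric for $b$. Both cross terms in $b(\Phi,\Phi)$ therefore vanish. Finally $J=i(\Pi-\bar\Pi)$, so $J\psi=i\psi$ and $J\bar\psi=-i\bar\psi$. ∎

Equation (4) is the superselection rule. It holds for any invariant inner product and for the matrix elements of any invariant observable. For any regularization in which the constraints are linear, real and $G$-invariant, $J$ maps real solutions to real solutions. The imaginary unit, in Stueckelberg's sense [13], is then a real combination of large diffeomorphisms.

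It remains to find the topologies for which such sectors exist.

**Theorem.** *Exactly one of the following holds.*

*(a) $M$ is $S^3$, a lens space, $S^2\times S^1$ or $RP^3\#RP^3$. Every sector is real.*

*(b) $M$ is Seifert fibred over $S^2$ with exactly three exceptional fibres, whose multiplicities satisfy*

$$\frac1{n_1}+\frac1{n_2}+\frac1{n_3}\ge1 . \tag{6}$$

*There is a quaternionic sector, but no complex sector.*

*(c) $M$ is any other manifold. There are infinitely many complex sectors with finite image.*

In (a) and (b) the group $G$ turns out to have an abelian subgroup of finite index. It therefore has no infinite-dimensional irreducible unitary representations, and allowing them would not change the list.

Among spaces of constant curvature, every hyperbolic one has complex sectors and no spherical one does. Of the six flat ones, the torus, the half-turn space and the Hantzsche–Wendt space have them. The third-, quarter- and sixth-turn spaces do not.

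### *Topologies with complex sectors.*

We first prove (c). Say that a group has property $(*)$ if each of its finite-index subgroups contains an element that is not conjugate to its inverse in some finite quotient of the whole group.

**Lemma 1.** *If a quotient $A$ of $G$ has $(*)$, there are infinitely many complex sectors with finite image.*

*Proof.* Suppose $A$ has only finitely many complex irreducible representations with finite image. Their common kernel has finite index. For $x$ in this kernel, $\chi(x)$ is real for every irreducible character of every finite quotient. Then $\chi(x)=\chi(x^{-1})$, so $x$ is conjugate to $x^{-1}$ in every finite quotient. This contradicts $(*)$. ∎

A group is *large* if some finite-index subgroup maps onto the free group $F_2$. The next lemma uses the Mathieu group $M_{11}$, an idea borrowed from work on word maps [14]. This group is simple, is generated by two elements and has no outer automorphisms. Its elements of order 11 are not conjugate to their inverses [15].

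**Lemma 2.** *A group $A$ with a finitely generated, large, normal subgroup $P$ has $(*)$.*

*Proof.* Let $A'$ have finite index in $A$, and let $P'$ be a finite-index subgroup of $P$ that maps onto $F_2$. Since $P$ is finitely generated, $A'\cap P'$ contains a characteristic finite-index subgroup $N$ of $P$. This $N$ is normal in $A$. It maps onto a free group of rank at least two, and hence onto $M_{11}$.

There are finitely many epimorphisms $N\to M_{11}$. The quotient of $N$ by the intersection of their kernels is $(M_{11})^k$ for some $k\ge1$, and conjugation defines a homomorphism

$$A\to\mathrm{Aut}\big((M_{11})^k\big)$$

into a finite group.

Choose $x\in N$ mapping to $(s,1,\dots,1)$, with $s$ of order 11. Suppose the images of $x$ and $x^{-1}$ were conjugate. As $(M_{11})^k$ has trivial centre, some automorphism would send $(s,1,\dots,1)$ to $(s^{-1},1,\dots,1)$. Automorphisms permute the simple factors, so this one would preserve the first factor and invert $s$. That is impossible. ∎

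From now on $A$ denotes the image of $G$ in $\mathrm{Aut}(\pi)$. It contains all inner automorphisms, which are obtained by dragging the frame around loops.

**1. Large fundamental group.** If $\pi$ is large, so is $\mathrm{Inn}(\pi)$, because $F_2$ has trivial centre. Lemma 2 then applies to $A$.

By geometrization and Agol's theorem, $\pi$ is large for every irreducible $M$ that is not spherical, flat, Nil or Sol [16]. For a nontrivial connected sum, $\pi$ is a free product of two nontrivial residually finite groups [16]. Unless $M=RP^3\#RP^3$, it maps onto a free product of finite groups of orders at least 2 and 3. That product is virtually a nonabelian free group, so $\pi$ is again large.

The spherical manifolds are $S^3$, the lens spaces and those with strict inequality in (6). Every flat or Nil manifold is Seifert fibred over one of the following bases [17]: the torus, the Klein bottle, $S^2(2,2,2,2)$, $RP^2(2,2)$, or a sphere with three cone points and equality in (6). The flat manifold over the Klein bottle also fibres over $S^2(2,2,2,2)$. The flat manifold over $RP^2(2,2)$ is the Hantzsche–Wendt space. The next three cases therefore exhaust (c).

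**2. The three-torus.** Here $A=SL(3,\mathbb Z)$. The companion matrix of $t^3-t-1$ has trace $0$, while its inverse has trace $-1$. Thus $SL(3,\mathbb F_\ell)$ has a complex irreducible representation for every prime $\ell$. Different primes give different sectors, because $SL(3,\mathbb Z)$ maps onto the product of any two of these groups.

**3. Other fibrations over the torus, and fibrations over $S^2(2,2,2,2)$.** The fibre generates the centre of $\pi$. The quotient by the centre is a plane crystallographic group, and $G$ acts on its translation lattice $\mathbb Z^2$. Dehn twists of the base lift to $M$. Up to sign, these twists or their squares give the matrices

$$\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$

The image of $G$ therefore has finite index in $GL(2,\mathbb Z)$. It is finitely generated and large, so Lemma 2 applies to it.

**4. The Hantzsche–Wendt space, Nil manifolds with nonorientable base, and Sol manifolds.** For each of these we verify three facts.

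- (I) The group $\pi$ has trivial centre, so it embeds in $A$.
- (II) It has a characteristic series with finite top factor and finitely generated free abelian lower factors. The group $A$ acts on each factor through a virtually cyclic group.
- (III) It has a characteristic subgroup $\Gamma$ with unique roots, and an element $x\in\Gamma$ that no $\eta\in A$ sends to $x^{-1}$.

These facts imply $(*)$. The automorphisms that are trivial on the last nontrivial term $Z$ of the series and on $\pi/Z$ form the finitely generated abelian group of cocycles $Z^1(\pi/Z,Z)$. By induction, the automorphisms trivial on all factors form a polycyclic group. So $A$ is virtually polycyclic by (II). In such a group, nonconjugate elements remain nonconjugate in some finite quotient [18]. By (I) and (III), no power $x^m$ with $m\ge1$ is conjugate in $A$ to its inverse. Every finite-index subgroup contains such a power.

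*The Hantzsche–Wendt space.* Take for $\Gamma$ the translation lattice $\mathbb Z^3$, with series $\pi\supset\Gamma\supset1$. The holonomy is generated by half-turns about three perpendicular axes. It fixes no nonzero vector, which gives (I).

An element of $A$ acts on $\Gamma$ by a matrix $B$ that permutes these rational axes. There are finitely many such matrices, which gives (II). They have determinant $+1$, so none equals $-1$. Any lattice vector outside the finitely many proper subspaces $\ker(B+1)$ satisfies (III).

*Nil manifolds with nonorientable base.* Take for $\Gamma$ the maximal nilpotent normal subgroup of $\pi$, which is the preimage of the translations of the base. It is torsion-free and nilpotent, so roots are unique. Its centre is generated by the fibre $h$, and $\Gamma/\langle h\rangle=\mathbb Z^2$. The centre of $\pi$ lies in that of $\Gamma$, and an orientation-reversing loop in the base inverts $h$. This gives (I).

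An automorphism $\eta$ acts on $\mathbb Z^2$ by a matrix $B$. Since a nonzero power of $h$ is a commutator in $\Gamma$, we have $\eta(h)=h^{\det B}$. The point group of the base contains a reflection, unique up to sign, and $B$ permutes its two rational eigenlines. Only finitely many $B$ occur, which gives (II) for $\pi\supset\Gamma\supset\langle h\rangle\supset1$.

Choose $u\in\Gamma$ whose image in $\mathbb Z^2$ is negated by none of these matrices except $B=-1$, and put $x=u^3h$. If $\eta(x)=x^{-1}$, then $B=-1$. Hence $\eta(h)=h$ and $\eta(u)=u^{-1}h^j$ for an integer $j$. This gives $3j+1=-1$, which is impossible.

*Sol manifolds.* Here $M$ is a torus bundle with hyperbolic monodromy, or a union of two twisted interval bundles doubly covered by one [17]. The maximal nilpotent normal subgroup of $\pi$ is the fibre group $V=\mathbb Z^2$. The quotient $\pi/V$ is infinite cyclic or infinite dihedral.

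Let $t$ lift the square of a generating translation of $\pi/V$, and put $\Gamma=V\rtimes\langle t\rangle$. Then $t$ acts on $V$ by a matrix $T\in SL(2,\mathbb Z)$ with positive eigenvalues different from 1. This gives (I). Roots in $\Gamma$ are unique, because

$$(v\,t^n)^m=\big((1+T^n+\dots+T^{n(m-1)})v\big)\,t^{nm}$$

and the matrix in parentheses is nonsingular. An automorphism acts on $V$ by a matrix $R$ with $RTR^{-1}=T^{\pm1}$. Such matrices form a virtually cyclic group, which gives (II) for $\pi\supset\Gamma\supset V\supset1$.

A nonconstant integer polynomial has roots modulo infinitely many primes. We may therefore choose a prime $\ell$ such that $T$ has distinct eigenvalues $\lambda,\lambda^{-1}$ in $\mathbb F_\ell$. Let $n$ be the order of $\lambda$, let $v\in V$ reduce to a $\lambda$-eigenvector, and put $x=v\,t^n$.

If $\eta(x)=x^{-1}$, then $\eta(t)=w\,t^{-1}$ for some $w\in V$. Consequently

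$$RT=T^{-1}R,\qquad Rv+(1+T^{-1}+\dots+T^{1-n})w=-T^{-n}v .$$

Modulo $\ell$, the sum vanishes and $T^n\equiv1$, so $Rv\equiv-v$. The first relation, applied to $v$, now gives $\lambda=\lambda^{-1}$. This contradiction proves (III) and completes the proof of (c).

### *Topologies without complex sectors.*

If every element of $G$ is conjugate to its inverse, all characters are real and no sector is complex. If $G$ maps onto a nonabelian subgroup of $SU(2)$, the resulting two-dimensional sector is quaternionic.

For case (a) and for spherical manifolds the groups are known. The computation in [8], tabulated in [9], requires $\pi_0\mathrm{Diff}(M)=\pi_0\mathrm{Isom}(M)$. This holds for all spherical manifolds [19].

In case (a), $G$ is trivial, $\mathbb Z_2$ or $\mathbb Z_2^2$, except that $G=\mathbb Z_2*\mathbb Z_2$ for $RP^3\#RP^3$ [9,10]. The irreducible unitary representations of these groups are signs, or are generated by two reflections of a real plane. All are real. (The group $\mathbb Z_4$ sometimes quoted for certain lens spaces is generated by an orientation-reversing map, which does not belong to $D_F$.)

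With strict inequality in (6), $G$ is $B^*$ or $\mathbb Z_2\times B^*$. Here $B^*\subset SU(2)$ is binary octahedral, binary icosahedral, or binary dihedral of order divisible by 8 [8,9]. In the corresponding rotation groups every axis is perpendicular to the axis of some half-turn. A lift of that half-turn conjugates any quaternion about the first axis to its inverse. This proves (b) for these manifolds.

There remain the multiplicities $(2,4,4)$, $(2,3,6)$ and $(3,3,3)$. For them we show that

$$G\cong\Lambda\rtimes D^*_{4n},\qquad n=4\text{ or }6 . \tag{7}$$

Here $\Lambda$ is a plane lattice. The binary dihedral group $D^*_{4n}$, of order $4n$, acts on it through the symmetry group $D_n$ of the regular $n$-gon.

*Isometries.* Write $M=\pi\backslash L$, where $L$ is $\mathbb R^3$ or the Heisenberg group, fibred by vertical lines over the Euclidean plane [17]. The isometries preserving the orientation and the fibration form $L\rtimes O(2)$, with $B\in O(2)$ acting on frames as $B\oplus\det B\in SO(3)$. Let $N$ be the normalizer of $\pi$ in this group. Then $K=N/\pi$ is the group of orientation-preserving isometries of $M$.

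Every orientation-preserving diffeomorphism of $M$ is isotopic to an element of $K$. In the Nil case $M$ is non-Haken, and this is contained in [20]. In the flat case $M$ is Haken, so every diffeomorphism is isotopic to an affine map, by the theorems of Bieberbach and Waldhausen [21]. The linear part of that map normalizes a rotation group of order at least three. It therefore preserves the axis and acts conformally on the perpendicular plane. It also preserves a lattice in each, so it is orthogonal.

*The plane group.* The group $N$ contains the vertical translations $\mathbb R$. The quotient $W=N/\mathbb R$ is a group of plane isometries containing and normalizing the rotation triangle group $\Delta$ of the base. Hence $W$ is crystallographic.

The reflection of the base that fixes the three cone points lifts to an orientation-preserving diffeomorphism of $M$, by reversing the fibres as well. For $(3,3,3)$, two of the three Seifert invariants agree modulo 3, so the reflection exchanging those two cone points also lifts. These lifts are isotopic to isometries. A plane isometry normalizing $\Delta$ is determined by its action on $\Delta$, so $W$ contains the corresponding reflections.

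Thus $W$ contains the reflection group of the $(2,4,4)$ or the $(2,3,6)$ triangle. The point groups $D_4$ and $D_6$ are maximal, so $W=\Lambda\rtimes D_n$ is itself of type $p4m$ or $p6m$.

*Passage to $G$.* Let $\mathrm{Fr}$ be the bundle of oriented orthonormal frames of $M$. Its universal cover is $L\times SU(2)$. The spin double cover $\tilde N$ of $N$ acts freely and properly on this space, with quotient $\mathrm{Fr}/K$. Therefore

$$\pi_1(\mathrm{Fr}/K)=\pi_0(\tilde N)=\Lambda\rtimes D^*_{4n}.$$

Now $Q$ is the space of pairs (metric, oriented frame) modulo orientation-preserving diffeomorphisms. Holding the metric fixed gives a map $\mathrm{Fr}/K\to Q$.

This map is onto on fundamental groups. Indeed, take an isotopy from a given element of $D_F$ to an isometry. The image of the marked frame along the isotopy, after orthonormalization, is a loop in $\mathrm{Fr}/K$ that represents the given element.

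The map is also injective on fundamental groups. The induced action on $\Delta$ is conjugation by $W$, which is faithful, so the kernel lies in $\{\pm1\}\subset SU(2)$. The element $-1$ maps to the $2\pi$ rotation about $x_0$, which is nontrivial in $G$ for every aspherical $M$ [22]. This proves (7).

*Inverses.* An element of (7) is a pair $(w,r)$, where $w\in W$ and the unit quaternion $r$ lifts the linear part of $w$. There are three cases.

- If $w$ is a translation, then $r=\pm1$. A lift of the half-turn about the origin inverts the pair.
- If $w$ is a rotation, its centre lies on a mirror of $W$. The reflection in this mirror inverts $w$. Its lift is a horizontal pure quaternion, which inverts $r$.
- If $w$ is a reflection or a glide, then $r$ is a pure quaternion along its axis. As $n$ is even, $D_n$ contains the reflection in a perpendicular line. This reflection inverts $w$, and its lift sends $r$ to $-r=r^{-1}$.

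Every element is thus conjugate to its inverse. Also $G$ maps onto $D^*_{4n}\subset SU(2)$. This proves (b), and with it the Theorem. ∎

### *Universes without a marked frame.*

Without a frame, $G$ is replaced by its quotient $G_0=\pi_0\mathrm{Diff}^+(M)$. Cases (a) and (b) still have no complex sector. The sectors of case 2 factor through $G_0$. So do infinitely many in case 3, by applying Lemma 2 to the image in $PGL(2,\mathbb Z)$.

Complex sectors of $G_0$ also exist whenever $M$ has $k\ge2$ summands $S^2\times S^1$. Slides and spins of the handles map $G_0$ onto $GL(k,\mathbb Z)$ [9]. The traces of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)\oplus1_{k-2}$ and of its inverse differ by 2, so the two are not conjugate modulo any odd prime.

Part (c) does not hold for $G_0$ in general. For hyperbolic $M$ this group is the orientation-preserving isometry group, which can be any finite group [23].

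### *Semiclassical time in a complex sector.*

We now show by an exact solution that a complex sector can contain a single WKB wave. No marked frame is needed.

Take the flat metrics $a^2m_{ij}$ on the three-torus, with $m\in Y=SL(3,\mathbb R)/SO(3)$, and a positive cosmological constant. The shear variables $m$ play the part of matter. With the ordering $p=1$ and $z=H_0a^3/3\sigma^2$, the WDW equation is

$$\big[(z\partial_z)^2+z^2+\nu^2\big]\psi=0 , \tag{8}$$

where the nonnegative operator $\nu^2$ is a constant multiple of the Laplacian of $Y$. This equation is real and has a conserved current.

The group $SL(3,\mathbb Z)$ is perfect, so it admits no scalar phases. Its quotient $F=SL(3,\mathbb F_2)$, of order 168, has a complex representation with $d=3$. The character is real except on two classes $C_\pm$ of elements of order 7, where it equals $(-1\pm i\sqrt7)/2$ [15]. Equation (5) becomes

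$$J=\frac1{8\sqrt7}\Big(\sum_{g\in C_+}U_g-\sum_{g\in C_-}U_g\Big).$$

Let $Y_2$ be the quotient of $Y$ by the kernel of reduction modulo 2. The group $F$ acts freely on a dense open subset of $Y_2$, so $\Pi\ne0$ on $L^2(Y_2)$. Since $\Pi$ commutes with $\nu$, there is a nonzero $f=\Pi f$ with bounded $\nu$-spectrum. Then

$$\psi=\sqrt{\pi/2}\;e^{\pi\nu/2-i\pi/4}\,H^{(2)}_{i\nu}(z)\,f$$

solves (8) exactly and satisfies $J\psi=i\psi$. Hankel's expansion is uniform for bounded order. It gives, in the $L^2$ norm as $z\to\infty$,

$$\psi=z^{-1/2}e^{-iz}\Big[e^{-i\tau(\nu^2+1/4)}f+O(z^{-2})\Big],\qquad\tau=-\frac1{2z}. \tag{9}$$

This is one WKB wave, whose amplitude follows a Schrödinger evolution in the time $\tau$. The real solution $\psi+\bar\psi$ does not belong to the sector. By (4), it is indistinguishable from an equal mixture of $\psi$ and $\bar\psi$ at every value of $a$, with no environment traced out.

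### *Summary and conclusions*

A remnant of the kind found in [4] requires a non-Hermitian constraint. Global phases exclude real wave functionals without that cost, and they can do so for every topology outside list (a). They can separate a wave functional from its conjugate by an exact superselection rule precisely for the topologies outside lists (a) and (b). The three-sphere used in [4] is one of the exceptions.

The result has two limits. First, the Theorem concerns the configuration space, and we do not construct the full WDW operator or prove that it has solutions in each sector. Second, a complex sector contains both expanding and contracting solutions, as does the complex equation of [4]. It removes the interference between a wave and its own conjugate, which is the superposition at issue in [3]. Other superpositions must still be treated by a boundary condition or by decoherence.
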